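\documentclass[1p,final]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\RM}{{\mathrm{RM}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cT}{{\mathcal{T}}}

\begin{document}

\begin{frontmatter}

\title{The Threshold for Minimal Codewords in Reed--Muller Codes over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal codewords of a linear code govern its gradient-like decoding, its Voronoi region and the access structure of the associated secret sharing scheme. Ashikhmin and Barg showed that almost all codewords of a random code over $\gf(q)$ are minimal when the rate is below $1/q$, and almost none are when it is above. We prove that Reed--Muller codes have the same sharp threshold, over every finite field and for all positive orders. Their minimal codewords were previously understood only for order at most two, for weights near the minimum distance, and for small lengths. More generally, we show that $q^{-t}$ is the threshold rate for the common zeros of $t$ random polynomials of degree at most $r$ to determine their linear span.
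\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime power $q$. A linear code $\C$ of length $n$ and dimension $k$ over $\gf(q)$ has \emph{rate} $k/n$. We view its codewords as functions on a set of $n$ points and write $\wt(g)$ for the number of points at which $g$ is nonzero. A function $f$ \emph{covers} $g$, written $g\preceq f$, if $g$ vanishes at every zero of $f$. A codeword is \emph{minimal} if the only codewords it covers are its scalar multiples, and $\C$ is \emph{minimal} if all its codewords are.

Minimal codewords describe the minimal access sets in secret sharing \cite{Massey}. For binary codes they also form the test set of a gradient-like decoder \cite{AB} and correspond to the facets of the Voronoi region \cite{Agrell96}. Ashikhmin and Barg \cite{AB} proved that $\C$ is minimal if the ratio $w_{\min}/w_{\max}$ of its extreme nonzero weights exceeds $(q-1)/q$. Heng, Ding and Zhou \cite{HDZ} gave an exact criterion, and built ternary minimal codes with a smaller ratio from functions on $\gf(3)^m$. Minimal codes must have $n\geq (q+1)(k-1)$ \cite{ABNR}, and for large $q$ the best known ones have $n$ close to $2qk$ \cite{BDGP}.

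Most classical codes are not minimal, and the applications then ask how many of their codewords are. A nonzero minimal codeword has at least $k-1$ zeros, whereas a typical codeword has about $n/q$. So few codewords can be minimal above rate $1/q$. The formula in \cite{AB} for the expected number of minimal codewords shows that for random codes this is the only obstruction. Agrell \cite{Agrell98} computed the proportion of minimal codewords for several types of binary codes, and his asymptotic analysis points to the same threshold $1/2$ for long codes.

For Reed--Muller codes the problem has been studied since \cite{AB}, where the binary second order codes were settled. Later work treats words of small weight \cite{BM,SST}, individual codes such as the $[256,93]$ code \cite{YFK}, and projective codes of order two \cite{CL}. To the best of our knowledge, the proportion of minimal codewords was not known for any sequence of Reed--Muller codes with rate tending to a point of $(0,1/q)$.

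Our first objective is to determine this proportion asymptotically at every rate other than $1/q$. Our second is to do the same for several codewords at once. Let $\RM(r,m)$ be the code of all functions $\gf(q)^m\to\gf(q)$ given by polynomials of degree at most $r$, and let $R(r,m)$ be its rate. We regard $f=(f_1,\ldots,f_t)\in\RM(r,m)^t$ as a function with values in $\gf(q)^t$, so that its zeros are the common zeros of the $f_i$. We call $f$ \emph{minimal} if every codeword $g\preceq f$ is a linear combination of $f_1,\ldots,f_t$. For $t=1$ this is the usual notion.

\begin{theorem}\label{thm-main}
Fix $q$, an integer $t\geq1$ and $\varepsilon>0$. Let $M(r,m)$ be the proportion of minimal elements in $\RM(r,m)^t$, where $r\geq 1$. There is a constant $c>0$ such that the following hold.
\begin{itemize}
\item[(1)] If $R(r,m)\leq q^{-t}-\varepsilon$, then $M(r,m)\to1$ as $m\to\infty$, uniformly in $r$. Moreover, $M(r,m)\geq 1-\exp(-2^{c\,r^{1/10}})$ when $r$ is sufficiently large.
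\item[(2)] If $R(r,m)\geq q^{-t}+\varepsilon$ and $m$ is sufficiently large, then $M(r,m)\leq\exp(-cq^m)$.
\end{itemize}
\end{theorem}

The closest earlier result is that of Kudekar et al.\ \cite{KKMPSU}: Reed--Muller codes achieve capacity on erasure channels. It says that no nonzero codeword vanishes on a set of \emph{independent} random points whose density exceeds the rate. See also \cite{Didier} for annihilators of unrestricted random Boolean functions. The zeros of a random codeword $f$ are far from independent, and $f$ itself vanishes on them. A direct union bound over $g$ is circular, since the probability of $g\preceq f$ depends on how many codewords vanish on the support of $g$.

We instead cut $\gf(q)^m$ into flats of varying dimension and reveal $f$ on one flat at a time. On nearly every flat a covered word $g$ has at most one continuation. On many small flats only a constant term of $f$ remains to be chosen, and this choice eliminates $g$ with constant probability unless $g$ respects the level sets of $f$. We arrange that these eliminations outweigh all the freedom that $g$ has elsewhere.

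Section \ref{sec-rm} collects properties of Reed--Muller codes. Section \ref{sec-cover} shows that a random polynomial covers no polynomial of much smaller degree. Section \ref{sec-threshold} proves Theorem \ref{thm-main} and gives applications, and Section \ref{sec-conclusion} discusses what remains open.

\section{Reed--Muller codes and their properties}\label{sec-rm}

Throughout, $Q=q^t$, $\mu=(q-1)/2$ and $\sigma^2=(q^2-1)/12$. Implied constants and the phrase ``large'' depend only on $q$, $t$ and $\varepsilon$ unless we say otherwise. We put $\RM(s,a)=\{0\}$ for $s<0$, and write $k(s,a)$ for the dimension of $\RM(s,a)$. Counting monomials gives
\begin{equation}\label{eqn-rate}
R(s,a)=\Pr(S_a\leq s),
\end{equation}
where $S_a$ is a sum of $a$ independent uniform elements of $\{0,\ldots,q-1\}$. Each summand has mean $\mu$ and variance $\sigma^2$.

The code $\RM(s,a)$ is invariant under the affine group, which is doubly transitive and has order at most $q^{a^2+a}$. Restriction to a flat of dimension $b$ maps it onto $\RM(s,b)$. By the formula for the minimum distance \cite{DGM}, every nonzero $h\in\RM(s,a)$ satisfies
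\begin{equation}\label{eqn-dist}
\wt(h)\geq q^{a-\lceil s/(q-1)\rceil},\quad\mbox{and so}\quad \wt(h)\geq q^{a/2-1}\ \mbox{ if } s\leq\mu a.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem-info}
Let $s\geq0$ and let $F$ be uniform on a coset of $\RM(s,a)^t$.
\begin{itemize}
\item[(1)] For $Y\subseteq\gf(q)^a$, the probability that $F$ has no zero in $Y$ is at most $(1-1/Q)^{R(s,a)|Y|}$.
\item[(2)] For $y\in\gf(q)^t$ and $\eta>0$, the density of $F^{-1}(y)$ differs from $1/Q$ by $\eta$ or more with probability at most $2\exp(-2\eta^2k(s,a))$.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $F$ on an information set $I$ are independent and uniform. The affine images of $I$ are information sets, and they cover all points equally often. One of them contains at least $R(s,a)|Y|$ points of $Y$, which gives (1). The density in (2) is the average of the densities of $F^{-1}(y)$ in these images. By Jensen's inequality, its moment generating function is at most that of the density in $I$. Hoeffding's bound therefore applies.
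\end{proof}

We shall use the recursive structure that underlies the decoders in \cite{Arikan,Dumer}. Write $\gf(q)=\{\alpha_0,\ldots,\alpha_{q-1}\}$ and fix $r$ and $m$. A \emph{string} is a sequence $u=u_1\cdots u_j$ over $\{0,\ldots,q-1\}$ with $j\leq m$. Put
$$
\|u\|=u_1+\cdots+u_j,\qquad a(u)=m-j,\qquad s(u)=r-\|u\|.
$$
The \emph{cell} of $u$ is the flat $X_u=\{x: x_i=\alpha_{u_i}\mbox{ for } i\leq j\}$, which we identify with $\gf(q)^{a(u)}$. A set $\cT$ of strings is \emph{complete} if its cells partition $\gf(q)^m$. We order such a set lexicographically.

\begin{lemma}\label{lem-cells}
Let $\cT$ be complete and $u\in\cT$. Among the words of $\RM(r,m)$ that agree with a given codeword on all cells preceding $X_u$, the restrictions to $X_u$ form a coset of $\RM(s(u),a(u))$, and all elements of this coset occur equally often.
\end{lemma}

\begin{proof}
Put $N_u=\prod_i\prod_{l<u_i}(x_i-\alpha_l)$. The polynomials $N_v$ with $v$ of length $m$ and $\|v\|\leq r$ form a basis of $\RM(r,m)$. Grouping them by their prefix in $\cT$, we can write every codeword uniquely as
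$$
g=\sum_{u\in\cT}N_ug_u,\qquad g_u\in\RM(s(u),a(u)),
$$
where $g_u$ depends on the last $a(u)$ variables. The polynomial $N_u$ vanishes on the cells preceding $X_u$ and is a nonzero constant on $X_u$. Hence $g$ vanishes on all these earlier cells if and only if $g_v=0$ for all $v<u$, and then $g|_{X_u}$ is a fixed nonzero multiple of $g_u$. The lemma follows by linearity.
\end{proof}

For a set $Z$ of points, let $\cA(Z)$ be the space of words of $\RM(s,a)$ that vanish on $Z$. A \emph{$p$-random} set contains each point independently with probability $p$. The following lemma and its proof come from \cite{KKMPSU}. We include the proof to record the rate of decay.

\begin{lemma}\label{lem-erasure}
For every $\eta>0$ there is $\gamma>0$ with the following property. If $N=q^a$ is large in terms of $\eta$, $R(s,a)\leq p-\eta$ and $Z$ is $p$-random, then $\E\dim\cA(Z)\leq N^{1-\gamma}$.
\end{lemma}

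\begin{proof}
Let $e(p)$ be the probability that some word of $\cA(Z\setminus\{0\})$ is nonzero at $0$. By transitivity, the derivative of $\E\dim\cA(Z)$ with respect to $p$ is $-Ne(p)$. Thus $\int_0^1e(p)\,dp=R(s,a)$. Since $e$ is nonincreasing,
$$
e(p-\eta/2)\leq\frac{p-\eta}{p-\eta/2}\leq1-\frac{\eta}{2}.
$$
The complementary event is increasing and is invariant under a group acting transitively on the $N-1$ nonzero points. By the theorem of Friedgut and Kalai \cite[Theorem 2.1]{FK}, if such an event has probability greater than $\delta$ at $p_0$, then it has probability greater than $1-\delta$ at $p_0+C\log(1/2\delta)/\log(N-1)$, where $C$ is absolute. Taking $\delta=N^{-\gamma}$ with $\gamma$ small gives $e(p)\leq N^{-\gamma}$. Finally, $\dim\cA(Z)$ is at most the size of the support of $\cA(Z)$, whose mean is at most $Ne(p)$.
\end{proof}

We also need to know that light words are few. Estimates of this kind for binary codes are developed in \cite{KLP,ASW,SS}. The crude one below holds over every field.

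\begin{lemma}\label{lem-light}
Let $a$ be large, $s\leq\mu a$ and $\ell=\lceil a^{0.55}\rceil$. For $1\leq w\leq q^{a-\ell}$, the code $\RM(s,a)$ has at most $\exp(w/(4Q))$ words of weight $w$.
\end{lemma}

\begin{proof}
Let $N=q^a$. By (\ref{eqn-dist}) we may assume that $w\geq q^{a/2-1}$. Apply Lemma \ref{lem-cells} to $\RM(s,a)$ and the set of all strings of length $a-\ell$. Call a cell $X_u$ \emph{low} if $s-\|u\|>3(q-1)\ell/4$. This implies $\|u\|<\mu(a-\ell)-\mu\ell/2$. By Hoeffding's inequality, the proportion of low cells is at most $\exp(-\ell^2/(8a))$. On any other cell, the code $\RM(s-\|u\|,\ell)$ has minimum distance at least $2H$, where $H=q^{\ell/4-1}/2$.

Let $h$ be a codeword of weight $w$, and put $h'=h\circ A$ for a uniformly random affine bijection $A$. Call a cell \emph{heavy} if $h'$ has weight at least $H$ on it. For $x$ in the support of $h$, the expected number of other support points of $h'$ in the cell of $A^{-1}x$ is $(w-1)(q^\ell-1)/(N-1)\leq1$. So this cell is heavy with probability at most $1/(H-1)$. Consequently, for some $A$, the low and heavy cells carry weight at most $\theta w$ in total, where
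$$
\theta=\exp(-\ell^2/(8a))+1/(H-1)=o(1/a).
$$

Let $h^*$ equal $h'$ on these cells and $0$ elsewhere. We can recover $h'$ from $h^*$ cell by cell. If the next cell is low, or $h^*$ is not identically zero on it, then $h'=h^*$ there. Otherwise $h'$ has weight less than $H$ there and lies in a known coset of a code of minimum distance at least $2H$, so it is determined. The number of pairs $(A,h^*)$ is at most $q^{a^2+a}(qN)^{\theta w}=\exp(o(w))$.
\end{proof}

\section{Words covered by a random polynomial of larger degree}\label{sec-cover}

We may assume that $\varepsilon<1/Q$. Let $\Phi$ be the standard normal distribution function, and define constants $0<z_0<z_1$ by
$$
\Phi(-z_0/\sigma)=\frac1Q-\frac\varepsilon4,\qquad \Phi(-z_1/\sigma)=\frac1Q-\frac\varepsilon2.
$$
The result of this section will be applied to the restriction of a random codeword to a cell.

\begin{theorem}\label{thm-cover}
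Let $a$ be large, $s\leq\mu a-z_0\sqrt a$ and $r\geq\mu a+a^{0.8}/4$. If $F$ is uniform in $\RM(r,a)^t$, then $F$ covers a nonzero word of $\RM(s,a)$ with probability at most $\exp(-q^{a/3})$.
\end{theorem}

\begin{proof}
Put $N=q^a$ and $\delta=q^{-\ell}$, with $\ell$ as in Lemma \ref{lem-light}. By (\ref{eqn-rate}) and Hoeffding's inequality,
\begin{equation}\label{eqn-full}
1-R(r,a)\leq\exp(-\Omega(a^{0.6}))=o(\delta^2).
\end{equation}
We treat light and heavy words separately, as is done in \cite{ASW,SS} for independent erasures.

Case I: words of weight at most $\delta N$. If $F$ covers $h$, then $F$ has no zero on the support of $h$. Since $R(r,a)\geq1/2$, Lemmas \ref{lem-info} and \ref{lem-light} bound the probability of covering such a nonzero word by
$$
\sum_{w\geq q^{a/2-1}}e^{w/(4Q)}(1-1/Q)^{w/2}\leq\exp(-\Omega(q^{a/2})).
$$

Case II: words of weight greater than $\delta N$. Suppose first that $F$ is uniform among \emph{all} functions $\gf(q)^a\to\gf(q)^t$. Its zero set is then $(1/Q)$-random. It has the distribution of $Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are independent, $Z_1$ is $p$-random with $p=1/Q-\varepsilon/8$, and $Z_2$ is $p'$-random for a constant $p'>0$. By the central limit theorem, $R(s,a)\leq p-\varepsilon/16$.

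Put $\kappa=p'/(2\ln q)$. Since $\delta=N^{-o(1)}$, Lemma \ref{lem-erasure} gives $\E\dim\cA(Z_1)\leq\kappa\delta N/2$. Adding or removing a point changes this dimension by at most one. By the bounded differences inequality,
$$
\Pr\big(\dim\cA(Z_1)>\kappa\delta N\big)\leq\exp(-\kappa^2\delta^2N/2).
$$
If $\dim\cA(Z_1)\leq\kappa\delta N$, then the probability that some word of $\cA(Z_1)$ of weight greater than $\delta N$ vanishes on $Z_2$ is at most
$$
q^{\kappa\delta N}(1-p')^{\delta N}\leq\exp(-p'\delta N/2).
$$
So a uniformly random function covers such a word with probability $\exp(-\Omega(\delta^2N))$.

Conditioning on $F\in\RM(r,a)^t$ multiplies a probability by at most $Q^{N(1-R(r,a))}$, which is $\exp(o(\delta^2N))$ by (\ref{eqn-full}). Case II therefore contributes at most $\exp(-N^{1-o(1)})$. Adding the two cases completes the proof.
\end{proof}

\section{The threshold for minimal codewords}\label{sec-threshold}

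In this section $n=q^m$, and $f$ is uniform in $\RM(r,m)^t$. The main work concerns the range
\begin{equation}\label{eqn-range}
r=\mu m-z\sqrt m,\qquad z_1\leq z\leq z_1+1,\qquad m\mbox{ large},
\end{equation}
in which the rate is bounded away from zero. Lower rates will be reduced to this range.

\subsection{A partition into cells}

\begin{lemma}\label{lem-tree}
Assume (\ref{eqn-range}). There is a complete set $\cT$, split into disjoint parts $\cB$ and $\cG$, and a subset $\cK\subseteq\cG$, with the following properties.
\begin{itemize}
\item[(1)] For $u\in\cG$, the number $a=a(u)$ satisfies
$$
a\geq m^{0.1},\qquad s(u)\leq\mu a-z_0\sqrt a,\qquad r\geq\mu a+a^{0.8}/4.
$$
\item[(2)] The cells of $\cB$ contain at most $n\exp(-\Omega(m^{0.2}))$ points in total.
\item[(3)] Every $u\in\cK$ has $s(u)=0$, and $|\cK|\geq n\exp(-O(m^{0.1}))$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Delta(u)=\mu a(u)-s(u)$. For the empty string $\Delta=z\sqrt m$, and appending a letter $l$ adds $l-\mu$ to $\Delta$. Fix $z'\in(z_0,z_1)$, and call $u$ \emph{safe} if $\Delta(u)\geq z'\sqrt{a(u)}$.

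We first construct $\cK$ so that all prefixes of its members are safe. Fix $\theta\in(1/2,1)$ with $z_1\sqrt\theta\geq z'$. Let $a_0=m$ and $a_{i+1}=\lceil\theta a_i\rceil$, and stop at the first index $I$ with $a_I\leq6m^{0.1}$. Then $a_I>3m^{0.1}$ and $I=O(\log m)$. Put $s_i=\lfloor\mu a_i-z\sqrt{a_i}\rfloor$, so that $s_0=r$.

For $0\leq i<I$, consider blocks of $L=a_i-a_{i+1}$ letters with sum $S=s_i-s_{i+1}$. Since $S=\mu L+O(\sqrt L)$, the local limit theorem shows that there are $\Omega(q^LL^{-1/2})$ of them. Each has a cyclic shift whose first $j$ letters have sum at least $jS/L$ for every $j$. Indeed, it suffices to start just after a position where the partial sum minus $jS/L$ is smallest. Hence $\Omega(q^LL^{-3/2})$ blocks have this property.

Concatenate one such block for each $i$. Along the $i$th block, $\Delta$ is at least the linear interpolation of its two end values. It is therefore at least $z\sqrt{a_{i+1}}\geq z'\sqrt{a_i}$, and all prefixes are safe. Finally append $\lceil s_I/(q-1)\rceil\leq a_I/2+1$ letters with sum $s_I$, all equal to $q-1$ except possibly the last. The letters $q-1$ increase $\Delta$. The final string $u$ has $s(u)=0$ and $a(u)\geq m^{0.1}$, so it is safe too. Let $\cK$ be the set of strings obtained. They all have the same length, and
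$$
|\cK|\geq q^{m-a_I}\exp(-O(\log^2m)),
$$
which proves (3).

Put $b=\lceil m^{0.8}\rceil$. Call a string \emph{internal} if it has length less than $b$ or is a proper prefix of a member of $\cK$. Let $\cT$ consist of the non-internal strings obtained by appending a letter to an internal one. This set is complete, contains $\cK$, and has no string shorter than $b$. Let $\cB$ consist of its unsafe strings of length $b$, and let $\cG=\cT\setminus\cB$.

If $u\in\cB$, then $\|u\|<\mu b-(z_1-z')\sqrt m$. So Hoeffding's inequality gives (2). A string $u\in\cG$ is either safe of length $b$, or extends a proper prefix of a member of $\cK$ by one letter. In both cases $a=a(u)\geq m^{0.1}$ and $\Delta(u)\geq z'\sqrt a-\mu\geq z_0\sqrt a$. Also $r-\mu a\geq\mu b-z\sqrt m\geq a^{0.8}/4$. This proves (1).
\end{proof}

\subsection{What does a non-minimal word cover?}

Say that $(f,g)$ \emph{splits} an ordered pair of points $(x,y)$ if
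$$
f(x)=f(y)\quad\mbox{and}\quad g(x)\neq g(y).
$$
No pair is split if and only if $g=\psi\circ f$ for some function $\psi$. We first exclude nonlinear $\psi$. Here linear means $\gf(q)$-linear.

\begin{lemma}\label{lem-psi}
Let $\psi:\gf(q)^t\to\gf(q)$ be nonlinear with $\psi(0)=0$, and let $e:\gf(q)^m\to\gf(q)$ be any function. Let $P$ be the number of strings $u$ of length $m-2$ with $\|u\|=r-1$. Then
$$
\Pr\big(\psi\circ f+e\in\RM(r,m)\big)\leq(1-Q^{-3})^P.
$$
\end{lemma}

\begin{proof}
Reveal $f$ in order on the cells of the strings of length $m-2$. These cells are planes. Consider a cell with $s(u)=1$, and suppose that $\psi\circ f+e$ agrees with a codeword on the earlier cells. By Lemma \ref{lem-cells}, on this cell $f=F+\varphi$, where $F$ is known and $\varphi$ is uniform among the $Q^3$ affine maps. For $\psi\circ f+e$ to be a codeword, $\psi\circ(F+\varphi)-G$ must be affine, where $G$ is also known. It suffices to show that this fails for at least one $\varphi$.

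Suppose that it holds for all $\varphi$, and let $\tau\in\gf(q)^*$. Every affine map $\lambda$ on the plane satisfies
$$
\lambda(\tau,1)=\lambda(0,1)+\tau\lambda(1,0)-\tau\lambda(0,0).
$$
We can choose $\varphi$ so that $F+\varphi$ takes the values $0$, $x$ and $y$ at $(0,0)$, $(0,1)$ and $(1,0)$, for arbitrary $x,y\in\gf(q)^t$. Hence
$$
\psi(x+\tau y+\kappa)=\psi(x)+\tau\psi(y)+\kappa'
$$
for some $\kappa$ and $\kappa'$ independent of $x$ and $y$. Subtracting the case $y=0$ gives $\psi(x'+\tau y)=\psi(x')+\tau\psi(y)$ for all $x'$ and $y$. As $\tau$ was arbitrary, $\psi$ is linear, a contradiction.
\end{proof}

\begin{lemma}\label{lem-split}
Assume (\ref{eqn-range}). With probability at least $1-\exp(-\sqrt n)$, either $f$ is minimal, or there is a nonzero codeword $g\preceq f$ such that $(f,g)$ splits at least $\wt(g)\,n/(4Qm^3)$ pairs.
\end{lemma}

\begin{proof}
By the local limit theorem, $P=\Omega(n/\sqrt m)$ in Lemma \ref{lem-psi}. There are $O(1)$ choices of $\psi$, and at most $(qn)^{n/m^3}=\exp(O(n/m^2))$ functions $e$ of weight at most $n/m^3$. Together with Lemma \ref{lem-info}(2), this shows that the following both hold with the stated probability:
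\begin{itemize}
\item every level set of $f$ has at least $n/(2Q)$ points;
\item for every nonlinear $\psi$ with $\psi(0)=0$, the distance from $\psi\circ f$ to $\RM(r,m)$ exceeds $n/m^3$.
\end{itemize}

Suppose also that $f$ covers a codeword $g_0$ outside the span of the $f_i$. Let $\psi(y)$ be a most frequent value of $g_0$ on $f^{-1}(y)$. Then $\psi(0)=0$. Put $w=\wt(g_0-\psi\circ f)$. If $g_0(x)\neq\psi(f(x))$, then $g_0$ takes the value $g_0(x)$ on at most half of the level set of $x$. Therefore $(f,g_0)$ splits at least $wn/(4Q)$ pairs.

If $\psi$ is linear, take $g=g_0-\psi\circ f$. It is a nonzero codeword of weight $w$, it is covered by $f$, and $(f,g)$ splits the same pairs. If $\psi$ is nonlinear, take $g=g_0$ and note that $w\geq n/m^3\geq\wt(g)/m^3$.
\end{proof}

\subsection{A weighted count of the covered words}

Assume (\ref{eqn-range}) and take $\cT$, $\cB$, $\cG$ and $\cK$ from Lemma \ref{lem-tree}. For each $u\in\cK$ fix two distinct points $x_u,y_u\in X_u$. Let $K(f,g)$ be the number of $u\in\cK$ such that $(f,g)$ splits $(x_u,y_u)$. Let $W(g)$ be the weight of $g$ on the cells of $\cB$. Put $\beta=Q/(Q-1)$ and
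$$
D(f,g)=K(f,g)\ln\beta-W(g)\ln(qn).
$$

Call $f$ \emph{regular on} $X_u$ if $f|_{X_u}$ covers no nonzero word of $\RM(s(u),a(u))$, and \emph{regular} if this holds for all $u\in\cG$. The restriction $f|_{X_u}$ is uniform in $\RM(r,a(u))^t$. So Theorem \ref{thm-cover} and Lemma \ref{lem-tree}(1) give
\begin{equation}\label{eqn-regular}
\Pr(f\mbox{ is not regular})\leq n\exp\big(-q^{m^{0.1}/3}\big).
\end{equation}

The next lemma is the key step.

\begin{lemma}\label{lem-key}
We have
$$
\E\Big[\mathbf{1}_{\{f\text{ is regular}\}}\sum_{g\in\RM(r,m),\ g\preceq f}e^{D(f,g)}\Big]\leq e.
$$
\end{lemma}

\begin{proof}
Reveal $f$ on the cells of $\cT$ in order. After $i$ cells, call a function on their union a \emph{candidate} if it is the restriction of a codeword and is covered there by $f$. Give it the mass $\beta^K(qn)^{-W}$, with $K$ and $W$ counted on these cells only. Let $Z_i$ be the total mass of the candidates if $f$ is regular on all cells of $\cG$ revealed so far, and let $Z_i=0$ otherwise. Then $Z_0=1$, and the last $Z_i$ is the random variable in the statement.

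Condition on the first $i-1$ cells, fix a candidate, and let $X_u$ be the next cell. By Lemma \ref{lem-cells}, the extensions of the candidate to $X_u$ lie in one coset $G+\RM(s(u),a(u))$. We bound the factor by which its contribution changes.

Case I: $u\in\cB$. Summing over all functions on $X_u$, the factor is at most
$$
\Big(1+\frac{q-1}{qn}\Big)^{|X_u|}\leq\exp(|X_u|/n).
$$

Case II: $u\in\cG\setminus\cK$. If $f$ is not regular on $X_u$, the factor is $0$. Otherwise at most one extension is covered by $f$, since the difference of two would be a nonzero covered word of $\RM(s(u),a(u))$. So the factor is at most $1$.

Case III: $u\in\cK$. As in Case II, at most one extension contributes. Since $s(u)=0$, on $X_u$ we have $f=F+\varphi$, where $F$ is known and $\varphi$ is a uniform constant in $\gf(q)^t$. Every extension differs from $G$ by a constant. Thus whether $(x_u,y_u)$ is split depends only on $F$ and $G$. If it is not split, the factor is at most $1$. If it is split, then with probability $1/Q$ the function $f$ vanishes at both points. In that event no extension is covered, because $G(x_u)\neq G(y_u)$. The expected factor is then at most $\beta(1-1/Q)=1$.

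Multiplying these bounds gives the result, as $\sum_{u\in\cB}|X_u|\leq n$.
\end{proof}

\begin{theorem}\label{thm-range}
Under (\ref{eqn-range}), we have $1-M(r,m)\leq\exp(-2^{m^{0.1}/4})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-key} and Markov's inequality, the probability that $f$ is regular and covers a codeword $g$ with $D(f,g)\geq n^{1/3}$ is at most $\exp(1-n^{1/3})$. Apply this and (\ref{eqn-regular}) to $f\circ A$ for every affine bijection $A$. Except with probability
\begin{equation}\label{eqn-error}
q^{m^2+m}\Big(n\exp\big(-q^{m^{0.1}/3}\big)+\exp(1-n^{1/3})\Big),
\end{equation}
we obtain
\begin{equation}\label{eqn-allA}
D(f\circ A,g\circ A)<n^{1/3}\quad\mbox{for all $A$ and all codewords } g\preceq f.
\end{equation}

Suppose that (\ref{eqn-allA}) and the conclusion of Lemma \ref{lem-split} hold, but $f$ is not minimal. Let $g$ be the codeword given by that lemma, and average over $A$. Each $(Ax_u,Ay_u)$ is a uniform pair of distinct points. By Lemma \ref{lem-tree},
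\begin{align*}
\E_A\,K(f\circ A,g\circ A)&\geq\frac{|\cK|\,\wt(g)}{4Qm^3n}\geq\wt(g)\exp(-O(m^{0.1})),\\
\E_A\,W(g\circ A)&\leq\wt(g)\exp(-\Omega(m^{0.2})).
\end{align*}
Using (\ref{eqn-dist}), we get
$$
\E_A\,D(f\circ A,g\circ A)\geq q^{m/2-1}\exp(-O(m^{0.1}))>n^{1/3},
$$
contrary to (\ref{eqn-allA}). Hence $1-M(r,m)$ is at most (\ref{eqn-error}) plus $\exp(-\sqrt n)$. This is below the stated bound for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We distinguish three cases.

\subsubsection*{Case 1: $R(r,m)\leq1/Q-\varepsilon$ and $r$ is large.}

Then $m\geq r/(q-1)$ is large, and (\ref{eqn-rate}) with the central limit theorem gives $\mu m-r\geq z_1\sqrt m$. Let $m_0\leq m$ be the least positive integer with $\mu m_0-r\geq z_1\sqrt{m_0}$. Then $m_0\geq r/\mu$, and $(r,m_0)$ satisfies (\ref{eqn-range}).

The restriction of $f$ to a flat of dimension $m_0$ is uniform in $\RM(r,m_0)^t$. By Markov's inequality, except with probability $2(1-M(r,m_0))$, it is minimal for at least half of these flats. Assume this, and let $g\preceq f$ be a codeword. On each such flat, $g$ agrees with one of the $Q$ linear combinations of the $f_i$. So for one linear combination $f'$, the codeword $h=g-f'$ vanishes on a proportion at least $1/(2Q)$ of all flats of dimension $m_0$.

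Suppose that $h\neq0$. By (\ref{eqn-dist}), its weight on a random flat of dimension $m_0$ has mean at least $q^{m_0-\lceil r/(q-1)\rceil}\geq q^{m_0/2-1}$. By double transitivity, the variance is at most the mean. Chebyshev's inequality shows that $h$ vanishes on the flat with probability at most $q^{1-m_0/2}<1/(2Q)$, a contradiction. Thus $f$ is minimal, and
$$
1-M(r,m)\leq2(1-M(r,m_0)).
$$
Theorem \ref{thm-range} now gives the quantitative bound in (1).

\subsubsection*{Case 2: $r$ is fixed and $m\to\infty$.}

Here constants may depend on $r$. If $r=1$, the linear parts of the $f_i$ are independent with probability $1-o(1)$, and then $f$ is clearly minimal. Let $r\geq2$. For $v\neq0$ write $\partial_vf(x)=f(x+v)-f(x)$, and for $h\in\RM(r-1,m)$ put
$$
Y_{v,h}=\{x:\partial_vf(x)=0,\ h(x)\neq0\}.
$$
Suppose that $g\preceq f$ is a codeword and $(f,g)$ splits some pair $(x,x+v)$. With $h=\partial_vg$, the set $Y_{v,h}$ is nonempty. Moreover $f$ has no zero in it: such a zero $y$ would make $f$, and hence $g$, vanish at both $y$ and $y+v$.

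Fix $v$ and $h$. Condition on the class of $f$ modulo the elements of $\RM(r,m)^t$ that are constant on all lines of direction $v$. This determines $Y_{v,h}$. Its indicator has degree at most $(t+1)(q-1)r$, so by (\ref{eqn-dist}) it is empty or has density at least $\delta=q^{-(t+1)r}$. In the latter case it has density at least $\delta$ in some hyperplane not parallel to $v$. On that hyperplane $f$ is still uniform in $\RM(r,m-1)^t$. By Lemma \ref{lem-info}(1), the probability that $f$ has no zero in $Y_{v,h}$ is at most
$$
(1-1/Q)^{\delta k(r,m-1)}=\exp(-\Omega(m^r)).
$$

There are only $\exp(O(m^{r-1}))$ pairs $(v,h)$. So with probability $1-o(1)$, every codeword $g\preceq f$ has the form $\psi\circ f$ with $\psi(0)=0$. In Lemma \ref{lem-psi} we have $P\to\infty$. Taking $e=0$ there shows that, with probability $1-o(1)$, no nonlinear $\psi$ occurs. Hence $M(r,m)\to1$. Together with Case 1, this proves (1) uniformly in $r$.

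\subsubsection*{Case 3: $R(r,m)\geq1/Q+\varepsilon$.}

If $f$ is minimal, the codewords vanishing on its zero set form a space of dimension at most $t$. So $f$ has at least $k(r,m)-t\geq(1/Q+\varepsilon/2)n$ zeros. By Lemma \ref{lem-info}(2), this has probability $\exp(-\Omega(n))$. This proves (2) and completes the proof of Theorem \ref{thm-main}. \qed

\subsection{Applications}

\begin{corollary}\label{cor-app}
Let $r\geq1$, $m\to\infty$ and $R(r,m)\leq1/q-\varepsilon$, and put $k=k(r,m)$.
\begin{itemize}
\item[(1)] Massey's secret sharing scheme based on $\RM(r,m)^\perp$ has $(1-o(1))q^{k-1}$ minimal access sets.
\item[(2)] If $q=2$, the Voronoi region of $\RM(r,m)$ has $(1-o(1))2^k$ facets.
\item[(3)] If $q=2$, then for almost every $f\in\RM(r,m)$ the only nonzero $g\in\RM(r,m)$ with $fg=0$ is $g=1+f$.
\end{itemize}
\end{corollary}

\begin{proof}
Use Theorem \ref{thm-main} with $t=1$. The minimal access sets correspond to the minimal codewords whose first coordinate is $1$ \cite{Massey}, and a proportion $1/q$ of all codewords have this coordinate equal to $1$. The facets correspond to the nonzero minimal codewords \cite{Agrell96}. Finally, over $\gf(2)$ we have $fg=0$ if and only if $g\preceq1+f$.
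\end{proof}

\begin{example}
Let $q=2$, $t=1$ and $r=\lfloor m/2-z\sqrt m\rfloor$ with $z$ fixed. The rate tends to $\Phi(-2z)$. Almost all codewords are minimal if $z>0$, and almost none are if $z<0$. In both cases $w_{\min}/w_{\max}=n^{-1/2+o(1)}$, far below the Ashikhmin--Barg value $1/2$.
\end{example}

\begin{example}
Let $q=3$, $t=1$ and $r=\lfloor m-z\sqrt m\rfloor$. The rate tends to $\Phi(-z\sqrt{3/2})$, which equals $1/3$ at $z=0.3516\ldots$. Almost all codewords are minimal for $z=0.36$, and almost none are for $z=0.35$.
\end{example}

\section{Concluding remarks}\label{sec-conclusion}

We have shown that Reed--Muller codes share the threshold $1/q$ of random codes for the minimality of a typical codeword, and that the threshold for $t$ codewords is $q^{-t}$. No code with pairwise independent coordinates has a higher threshold. In such a code a random codeword has $n/q+o(n)$ zeros with probability $1-o(1)$, by Chebyshev's inequality, and the argument of Case 3 applies.

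Our theorem concerns almost all codewords. It does not narrow the gap between about $qk$ and about $2qk$ for the length of a code in which \emph{every} codeword is minimal. It also leaves out the critical rate itself, and in particular the self-dual binary codes $\RM(r,2r+1)$. Finally, the proof relies on the triangular structure in Lemma \ref{lem-cells}. We do not know whether extended BCH codes, or all doubly transitive codes, have the same threshold.

\begin{thebibliography}{99}

\bibitem{ASW} E. Abbe, A. Shpilka, A. Wigderson, Reed--Muller codes for random erasures and errors, IEEE Trans. Inf. Theory 61 (2015) 5229--5252.

\bibitem{Agrell96} E. Agrell, Voronoi regions for binary linear block codes, IEEE Trans. Inf. Theory 42 (1996) 310--316.

\bibitem{Agrell98} E. Agrell, On the Voronoi neighbor ratio for binary linear block codes, IEEE Trans. Inf. Theory 44 (1998) 3064--3072.

\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri, A. Ravagnani, Three combinatorial perspectives on minimal codes, SIAM J. Discrete Math. 36 (2022) 461--489.

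\bibitem{Arikan} E. Ar{\i}kan, Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels, IEEE Trans. Inf. Theory 55 (2009) 3051--3073.

\bibitem{AB} A. Ashikhmin, A. Barg, Minimal vectors in linear codes, IEEE Trans. Inf. Theory 44 (1998) 2010--2017.

\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt, A. Potukuchi, Blocking sets, minimal codes and trifferent codes, arXiv:2301.09457.

\bibitem{BM} Y. Borissov, N. Manev, Minimal codewords in linear codes, Serdica Math. J. 30 (2004) 303--324.

\bibitem{CL} A. Couvreur, R. Ludhani, Maximal quadrics over finite fields and minimal codewords of projective Reed--Muller codes, arXiv:2604.16676.

\bibitem{DGM} P. Delsarte, J.-M. Goethals, F. J. MacWilliams, On generalized Reed--Muller codes and their relatives, Inf. Control 16 (1970) 403--442.

\bibitem{Didier} F. Didier, A new upper bound on the block error probability after decoding over the erasure channel, IEEE Trans. Inf. Theory 52 (2006) 4496--4503.

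\bibitem{Dumer} I. Dumer, Recursive decoding and its performance for low-rate Reed--Muller codes, IEEE Trans. Inf. Theory 50 (2004) 811--823.

\bibitem{FK} E. Friedgut, G. Kalai, Every monotone graph property has a sharp threshold, Proc. Amer. Math. Soc. 124 (1996) 2993--3002.

\bibitem{HDZ} Z. Heng, C. Ding, Z. Zhou, Minimal linear codes over finite fields, Finite Fields Appl. 54 (2018) 176--196.

\bibitem{KLP} T. Kaufman, S. Lovett, E. Porat, Weight distribution and list-decoding size of Reed--Muller codes, IEEE Trans. Inf. Theory 58 (2012) 2689--2696.

\bibitem{KKMPSU} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu, R. Urbanke, Reed--Muller codes achieve capacity on erasure channels, IEEE Trans. Inf. Theory 63 (2017) 4298--4316.

\bibitem{Massey} J. L. Massey, Minimal codewords and secret sharing, in: Proc. 6th Joint Swedish--Russian Workshop on Information Theory, 1993, pp. 276--279.

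\bibitem{SS} O. Sberlo, A. Shpilka, On the performance of Reed--Muller codes with respect to random errors and erasures, arXiv:1811.12447.

\bibitem{SST} J. Schillewaert, L. Storme, J. A. Thas, Minimal codewords in Reed--Muller codes, Des. Codes Cryptogr. 54 (2010) 273--286.

\bibitem{YFK} K. Yasunaga, T. Fujiwara, T. Kasami, Local weight distribution of the $(256,93)$ third-order binary Reed--Muller code, IEICE Trans. Fundamentals E90-A (2007) 698--701.

\end{thebibliography}

\end{document}
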